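\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\av}[1]{\big\langle #1\big\rangle}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\RE}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\qedsymbol}{$\diamondsuit$}

\begin{document}

\title[Approach to equilibrium for an inelastic Kac model]{A short proof of the approach to equilibrium for an inelastic Kac model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the Kac equation with inelasticity parameter $p>0$. Bassetti, Ladelli and Regazzini proved that its solution converges to a symmetric stable law of index $\alpha=2/(1+p)$ if the tail of the symmetrized initial datum, multiplied by $x^\alpha$, has a finite limit. They also proved that convergence along any divergent sequence of times forces this product to have a finite lower limit. We derive both statements from one elementary estimate: if the real part of the characteristic function starts between two stationary solutions near the origin, then its distance from the interval between them decays like $e^{-t/4}$ at every point. No Wild sum, random tree, central limit theorem or Skorokhod representation is needed. The same argument gives rates of convergence in weighted $\chi$--metrics and in the Kolmogorov metric.
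\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The subject of this paper is the inelastic version of the equation of \cite{Kac} proposed by \cite{PT}. Fix $p>0$ and put
\[
\alpha:=\frac{2}{1+p}\in(0,2),\qquad c(\theta):=\cos\theta\,|\cos\theta|^p,\qquad s(\theta):=\sin\theta\,|\sin\theta|^p .
\]
With $\av{\cdot}$ denoting the mean over $\theta$ in $[0,2\pi)$, the model in Fourier variables is
\begin{equation}\label{kac}
\frac{\partial}{\partial t}\phi(\xi,t)+\phi(\xi,t)=\av{\phi(\xi c(\theta),t)\,\phi(\xi s(\theta),t)}\qquad(\xi\in\RE,\ t\ge0).
\end{equation}
Here $\phi(\xi,\cdot)$ is of class $C^1$, and $\phi(\cdot,t)$ is the characteristic function of a probability measure $\mu(\cdot,t)$ with distribution function $F(\cdot,t)$. The initial data are written $\phi_0$, $\mu_0$, $F_0$. The series of \cite{Wild} provides a unique solution for every $\mu_0$, but our proofs use only the equation.

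The basic result on the long--time behaviour of (\ref{kac}) is Theorem 2.1 of \cite{BLR}, a paper henceforth called BLR. It consists of a sufficient condition and a necessary condition for convergence. Its original proof, like the later work of \cite{BLM}, \cite{GR} and \cite{PR}, represents the solution as the law of a randomly weighted sum, following \cite{McKean}, and then studies a central limit problem. Our purpose is to give a direct proof of the whole theorem.

The paper is arranged as follows. The rest of this section rewrites the equation and lists the classical facts we use. Section \ref{s2} states the results and compares the method with earlier ones. Section \ref{s3} contains two lemmas, from which the theorems are deduced in the Appendix.

\subsection{Reduction to a real integral equation}\label{s11}
The substitutions $\theta\mapsto-\theta$ and $\theta\mapsto\pi-\theta$ change the signs of $s$ and $c$ separately. Hence each factor on the right of (\ref{kac}) may be replaced by its real part. In particular,
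\begin{equation}\label{im}
\im\phi(\xi,t)=e^{-t}\im\phi_0(\xi).
\end{equation}
The real part is even in $\xi$, and we set
\[
u(x,t):=\re\phi(x^{1/\alpha},t)\qquad(x,t\ge0).
\]
This function takes values in $[-1,1]$ and is continuous in each variable, hence Borel. Since $|c(\theta)|^\alpha=\cos^2\theta$ and $|s(\theta)|^\alpha=\sin^2\theta$, integration of (\ref{kac}) gives $u=\CA u$, where
\begin{equation}\label{A}
\CA w(x,t):=e^{-t}w(x,0)+\int_0^te^{\tau-t}\av{w(x\cos^2\theta,\tau)\,w(x\sin^2\theta,\tau)}\,d\tau .
\end{equation}
The weights in (\ref{A}) have total mass one. Thus $\CA w(x,t)$ is an \emph{average} of $w(x,0)$ and of products $w(x',\tau)w(x'',\tau)$ with $x'+x''=x$.

\subsection{Stable laws and two classical facts}\label{s12}
Let $F_0^*$ and $F^*(\cdot,t)$ be the distribution functions with characteristic functions $\re\phi_0$ and $\re\phi(\cdot,t)$, and put
\[
T(y):=\mu_0\{v:|v|>y\}=2(1-F_0^*(y))\qquad(y>0).
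\]
Given $c_0\ge0$, let $G_\alpha$ be the distribution function with characteristic function $e^{-a_0|\xi|^\alpha}$, where
\begin{equation}\label{a0}
a_0:=2c_0\lim_{R\to+\infty}\int_0^R\frac{\sin y}{y^\alpha}\,dy=\frac{\pi c_0}{\Gamma(\alpha)\sin(\pi\alpha/2)} .
\end{equation}
For $c_0>0$ this is a symmetric stable law with a bounded density. For $c_0=0$ it is the point mass $\delta_0$. The Kolmogorov distance is $K(F,G):=\sup_x|F(x)-G(x)|$. The following facts can be found in Chapters I and V of \cite{Petrov}. The second is needed only for the rates.

\smallskip
($F_1$) (L\'evy, P\'olya) {\it Probability distribution functions $F_n$ converge weakly to a probability distribution function $G$ if and only if their characteristic functions converge pointwise to that of $G$. If, in addition, $G$ is continuous, then $K(F_n,G)\to0$.}

\smallskip
($F_2$) (Esseen) {\it Let $F$ and $G$ have characteristic functions $\varphi$ and $\psi$, and let $G$ have a density bounded by $M$. Then, with an absolute constant $C$,}
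\[
K(F,G)\le C\Big\{\int_0^L\frac{|\varphi(\xi)-\psi(\xi)|}{\xi}\,d\xi+\frac ML\Big\}\qquad(L>0).
\]

\section{Presentation of the results}\label{s2}

We begin with Theorem 2.1 of BLR.

\begin{theorem}\label{main}
Let $p>0$ and let $\mu_0$ be any probability measure on $\RE$.

{\rm(i)} Suppose that
\begin{equation}\label{tail}
\lim_{x\to+\infty}x^\alpha(1-F_0^*(x))=c_0\in[0,+\infty).
\end{equation}
Then $F(\cdot,t)$ converges weakly to $G_\alpha$ as $t\to+\infty$. If $c_0>0$, then $K(F(\cdot,t),G_\alpha)\to0$. If $c_0=0$, then $F(-\epsilon,t)\to0$ and $F(\epsilon,t)\to1$ for every $\epsilon>0$.

{\rm(ii)} Suppose that $F(\cdot,t_n)$ converges weakly to a probability distribution function for some sequence $t_n\to+\infty$. Then
\[
0\le\liminf_{x\to+\infty}x^\alpha(1-F_0^*(x))<+\infty .
\]
\end{theorem}

For $c_0=0$ the convergence has to be understood in the weak sense, which is how BLR spell out this case. Indeed, a symmetric initial density gives $F(0,t)=1/2$ for all $t$, so the Kolmogorov distance from $\delta_0$ cannot tend to zero.

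\subsection{Speed of approach to equilibrium}\label{s21}
The proof of Theorem \ref{main} does not pass through rates of convergence, but it yields them with little extra work. As in BLR, define $v_0^*$ and $\bar v_0^*$ by
\[
1-\re\phi_0(\xi)=(a_0+v_0^*(\xi))|\xi|^\alpha,\qquad \bar v_0^*(z):=\sup_{0<\xi\le z}|v_0^*(\xi)| ,
\]
and put $\chi_\beta(F,G):=\sup_{\xi\ne0}|\varphi(\xi)-\psi(\xi)|/|\xi|^\beta$, in the notation of ($F_2$). Set
\[
\lambda_q:=1-2\av{|\sin\theta|^{2q}}\qquad(q\ge1),
\]
so that $\lambda_1=0$, $\lambda_2=1/4$ and $\lambda_q>0$ for $q>1$. We state the $\chi$--bounds for $F^*$, since (\ref{im}) describes the odd part exactly.

\begin{theorem}\label{rates}
Assume {\rm(\ref{tail})} with $c_0>0$. Fix $b$ in $(0,a_0)$, $q>1$ and $\sigma$ in $(0,\lambda_q/(q\alpha))$, and put
\[
R(t):=e^{-t/4}+e^{-\sigma t}+e^{-(\lambda_q-q\alpha\sigma)t}.
\]
Then, with constants $C$ independent of $t$,
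\begin{align*}
\chi_\alpha(F^*(\cdot,t),G_\alpha)&\le C\big\{\bar v_0^*(e^{-\sigma t})+e^{-t/4}+e^{-(\lambda_q/q-\alpha\sigma)t}\big\},\\
K(F(\cdot,t),G_\alpha)&\le C\Big\{\int_0^{+\infty}\bar v_0^*(\xi e^{-\sigma t})\,\xi^{\alpha-1}e^{-b\xi^\alpha}d\xi+R(t)\Big\}.
\end{align*}
If, moreover, $v_0^*(\xi)=O(|\xi|^\delta)$ as $\xi\to0$ for some $\delta$ in $(0,\alpha]$, then
\[
\chi_{\alpha+\delta}(F^*(\cdot,t),G_\alpha)\le Ce^{-\lambda_{1+\delta/\alpha}t},\qquad
K(F(\cdot,t),G_\alpha)\le C\big\{e^{-\lambda_{1+\delta/\alpha}t}+R(t)\big\}.
\]
\end{theorem}

These bounds correspond to those in Subsections 2.1 and 2.2 of BLR, where $\lambda_q$ is written $1-2A_{2q}$. We do not reproduce the explicit constants given there, nor the further variants expressed through $F_0$.

\subsection{Brief comparison with earlier arguments}\label{s22}
BLR deduce part (i) of Theorem \ref{main} from Berry--Esseen bounds for weighted sums, applied conditionally on a McKean tree. For part (ii) they combine compactness in a space of random measures, a Skorokhod representation and the converse central limit theorem for triangular arrays. Stronger necessary conditions are stated in \cite{GR}, \cite{BPR} and \cite{PR}. They rest on the same tools, and are neither used nor reproved here.

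The work closest to ours is analytic. Contraction in $\chi$--metrics goes back to \cite{GTW}, and was applied to (\ref{kac}) by \cite{PT} under a power condition on the remainder at the origin. Its pointwise form, our inequality (\ref{lip}), is the $L$--Lipschitz property of \cite{BCG}, who also observe that suitable convex sets are preserved by the evolution. For Maxwellian molecules, \cite{CK} obtain asymptotic stability with a remainder that is merely $o(|\xi|^\alpha)$. These estimates compare two solutions which agree to leading order at the origin. Part (i) can be reached in that way, but the data to be excluded in part (ii) agree to leading order with none of the stable equilibria.

Our contribution is to apply the contraction to the distance from an \emph{interval} of stationary solutions. This absorbs the remainder in part (i) without estimating it. It also allows one--sided information, and so reduces part (ii) to Lemma \ref{origin}(b).

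Two further ideas have precedents. Squeezing between rescaled fixed points is familiar for Laplace transforms from \cite{DL}, where the map preserves order, as it does not for functions of variable sign. Comparison with ever wider equilibria underlies the explosion results of \cite{CGR} and \cite{BPR}, who carry it out by decomposing $\mu_0$ inside the random sum.

\section{Estimates for the integral equation}\label{s3}

Consider nonempty closed intervals $J(x,t)\subset[-1,1]$, $x,t\ge0$, with continuous endpoints. We call $J$ a \emph{corridor} if, whenever a Borel function $w$ satisfies $w(x,t)\in J(x,t)$ for all $(x,t)$, so does $\CA w$. Theorem \ref{main} needs only the two time--independent examples
\begin{equation}\label{ex}
J(x)=[e^{-a'x},e^{-ax}]\qquad\text{and}\qquad J(x)=[0,e^{-ax}]\qquad(0\le a\le a').
\end{equation}
They are corridors because $J(x')J(x'')\subset J(x'+x'')$, so that $\CA w(x,t)$ is an average of points of $J(x)$.

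\begin{lemma}\label{key}
Let $J$ be a corridor, and let $u=\CA u$ be a Borel function with values in $[-1,1]$. If $u(x,0)\in J(x,0)$ for $0\le x\le r$, where $r>0$, then for every $q>1$
\[
\dist\big(u(x,t),J(x,t)\big)\le 2\,(x/r)^q\,e^{-\lambda_qt}\qquad(x,t\ge0).
\]
In particular, this distance is at most $2(x/r)^2e^{-t/4}$.
\end{lemma}

\begin{proof}
Introduce the positive linear operator
\[
\CL h(x,t):=e^{-t}h(x,0)+2\int_0^te^{\tau-t}\av{h(x\sin^2\theta,\tau)}\,d\tau .
\]
By the definition of $\lambda_q$, it leaves $x^qe^{-\lambda_qt}$ fixed. For numbers in $[-1,1]$ one has $|yz-y'z'|\le|y-y'|+|z-z'|$. As $\cos^2\theta$ and $\sin^2\theta$ have the same law, it follows that
\begin{equation}\label{lip}
|\CA u-\CA w|\le\CL|u-w|\qquad\text{if }|w|\le1 .
\end{equation}
Take $w(x,t)$ to be the point of $J(x,t)$ nearest to $u(x,t)$. Then $w$ is Borel, and $d:=|u-w|$ is the distance to be estimated. Since $\CA w$ also lies in $J$,
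\[
d\le|u-\CA w|=|\CA u-\CA w|\le\CL d .
\]
Hence $D(x,t):=d(x,t)-2(x/r)^qe^{-\lambda_qt}$ satisfies $D\le\CL D$. Also $D(x,0)\le0$, because $d(x,0)$ vanishes for $x\le r$ and never exceeds $2$. Therefore
\[
D(x,t)\le2\int_0^te^{\tau-t}\av{D(x\sin^2\theta,\tau)}\,d\tau .
\]
Starting from $D\le2$, induction gives $D(x,t)\le2(2t)^n/n!$ for every $n$. Thus $D\le0$.
\end{proof}

It remains to translate information on the tail $T$ into information on $u(x,t)=\re\phi(x^{1/\alpha},t)$ near $x=0$. Part (a) of the next lemma is classical, see Section 2.6 of \cite{IL}, and is proved here for completeness. In part (b) we let a little time pass. A lower bound on the tail controls $1-\re\phi_0$ only on average, and the collisions supply the averaging.

\begin{lemma}\label{origin}
{\rm(a)} Under {\rm(\ref{tail})}, $(1-u(x,0))/x\to a_0$ as $x\to0^+$.

{\rm(b)} For any $\mu_0$, there are $r_0>0$ and $\kappa>0$ such that
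\[
0\le u(x,1/4)\le1-\kappa\,T(x^{-1/\alpha})\qquad(0<x\le r_0).
\]
\end{lemma}

\begin{proof}
Write $\xi=x^{1/\alpha}$.

(a) If $R$ is a positive integer multiple of $2\pi$, then
\[
1-\cos\xi v=\int_0^R\sin y\ \mathbb{I}\{\xi|v|>y\}\,dy+(1-\cos\xi v)\,\mathbb{I}\{\xi|v|>R\}.
\]
Integrating with respect to $\mu_0$ and dividing by $x=\xi^\alpha$, we get
\[
\Big|\frac{1-u(x,0)}{x}-\int_0^R\sin y\,\frac{T(y/\xi)}{\xi^\alpha}\,dy\Big|\le\frac{2T(R/\xi)}{\xi^\alpha}.
\]
By (\ref{tail}), $T(y/\xi)/\xi^\alpha$ is bounded by a constant times $y^{-\alpha}$ and tends to $2c_0y^{-\alpha}$ as $\xi\to0$. Since $\alpha<2$, dominated convergence applies on $(0,R)$. Let $\xi\to0$ and then $R\to+\infty$, and recall (\ref{a0}).

(b) Choose $r_0$ so that $u(x,0)\ge1/2$ on $[0,r_0]$. By (\ref{kac}), $|\partial u/\partial t|\le2$, so $u\ge0$ on $[0,r_0]\times[0,1/4]$. The equation $u=\CA u$ reads
\[
1-u(x,t)=e^{-t}(1-u(x,0))+\int_0^te^{\tau-t}\av{1-u(x\cos^2\theta,\tau)\,u(x\sin^2\theta,\tau)}\,d\tau ,
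\]
and both terms on the right are nonnegative. Keeping the first gives $1-u(x,t)\ge e^{-t}(1-u(x,0))$. Now keep the second. For $x\le r_0$ and $t\le1/4$, the quantity in brackets is at least $1-u(x\sin^2\theta,\tau)\ge e^{-\tau}(1-u(x\sin^2\theta,0))$. Hence
\[
1-u(x,t)\ge te^{-t}\av{1-u(x\sin^2\theta,0)}=te^{-t}\int_\RE k(\xi v)\,\mu_0(dv),
\]
where $k(y):=1-\av{\cos(y\,s(\theta))}$. The law of $s(\theta)$ has a density. So the continuous function $k$ is strictly positive for $y\ne0$, and it tends to $1$ at infinity by the Riemann--Lebesgue lemma. Thus $k_0:=\inf_{|y|\ge1}k(y)>0$, and the last integral is at least $k_0T(1/\xi)$. Take $t=1/4$.
\end{proof}

\section{Appendix}\label{s4}

Each proof below consists in choosing a corridor and applying Lemma \ref{key}.

\begin{proof}[Proof of Theorem \ref{main}]
(i) Fix $\epsilon>0$ and put
\[
J(x):=\big[e^{-(a_0+\epsilon)x},\,e^{-\max(a_0-\epsilon,0)x}\big].
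\]
By Lemma \ref{origin}(a) and $u\le1$, we have $u(x,0)\in J(x)$ for all small $x$. By Lemma \ref{key}, for every $x\ge0$ all limit points of $u(x,t)$ as $t\to+\infty$ lie in $J(x)$. Since $\epsilon$ is arbitrary, $u(x,t)\to e^{-a_0x}$. Together with (\ref{im}), this gives $\phi(\xi,t)\to e^{-a_0|\xi|^\alpha}$ for every $\xi$, and all the assertions follow from ($F_1$).

(ii) Suppose that the lower limit is infinite, that is, $T(x^{-1/\alpha})/x\to+\infty$ as $x\to0^+$. Fix $a>0$. By Lemma \ref{origin}(b),
\[
0\le u(x,1/4)\le1-ax\le e^{-ax}\qquad\text{for all small }x .
\]
Equation (\ref{kac}) is autonomous, so Lemma \ref{key} applies to $u(x,t+1/4)$ with the corridor $[0,e^{-ax}]$. It gives $\limsup_{t\to+\infty}|u(x,t)|\le e^{-ax}$ for every $x$. Letting $a\to+\infty$ and using (\ref{im}), we obtain
\[
\lim_{t\to+\infty}\phi(\xi,t)=0\qquad\text{for every }\xi\ne0 .
\]
By ($F_1$), the characteristic function of the weak limit of $F(\cdot,t_n)$ would then vanish at every $\xi\ne0$. This contradicts its continuity at the origin.
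\end{proof}

\begin{proof}[Proof of Theorem \ref{rates}]
Put $g(x):=e^{-a_0x}$. By Lemma \ref{origin}(a), $V:=\sup|v_0^*|$ is finite, and there is $r>0$ such that $|u(x,0)|\le e^{-bx}$ on $[0,r]$. Let $h(x,t)$ be any finite sum of terms $\rho\,x^me^{-\lambda_mt}$, with $\rho\ge0$ and $m\ge1$, such that
\begin{equation}\label{adm}
|u(x,0)-g(x)|\le h(x,0)\qquad(0\le x\le r).
\end{equation}
Consider the intervals
\[
J(x,t):=\big\{y:\ |y|\le e^{-bx},\ \ |y-g(x)|\le e^{b(r-x)}h(x,t)\big\},
\]
which contain $g(x)$. If $y'\in J(x',\tau)$, $y''\in J(x'',\tau)$ and $x=x'+x''$, then $|y'y''|\le e^{-bx}$ and
\begin{align*}
|y'y''-g(x)|&\le|y'-g(x')|\,|y''|+g(x')\,|y''-g(x'')|\\
&\le e^{b(r-x)}\big(h(x',\tau)+h(x'',\tau)\big).
\end{align*}
Since $\CL h=h$, averaging as in (\ref{A}) shows that $J$ is a corridor. By (\ref{adm}), $u(x,0)\in J(x,0)$ for $x\le r$. Lemma \ref{key} and the trivial bound $2$ on the distance now give
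\begin{equation}\label{point}
|u(x,t)-g(x)|\le e^{b(r-x)}h(x,t)+2\min\big\{1,(x/r)^qe^{-\lambda_qt}\big\}\qquad(x,t\ge0).
\end{equation}

To choose $h$, observe that
\begin{equation}\label{init}
|u(x,0)-g(x)|\le x\,\bar v_0^*(x^{1/\alpha})+a_0^2x^2 ,
\end{equation}
and that $\bar v_0^*(x^{1/\alpha})\le\bar v_0^*(z)+V(x/z^\alpha)^{q-1}$ for every $z>0$. So (\ref{point}) holds with
\[
h(x,t)=x\big\{\bar v_0^*(z)+V(x/z^\alpha)^{q-1}e^{-\lambda_qt}+a_0^2\,x\,e^{-t/4}\big\}
\]
for all $x$, $t$ and $z$. We may therefore choose $z$ depending on $x$ and $t$.

For the bound on $\chi_\alpha$, take $z=e^{-\sigma t}$ and divide (\ref{point}) by $x$. The factor $e^{-bx}$ absorbs the remaining powers of $x$ in $h$, and the inequality $\min\{1,y^q\}\le y$ handles the last term. We obtain
\[
\chi_\alpha(F^*(\cdot,t),G_\alpha)\le C\big\{\bar v_0^*(e^{-\sigma t})+e^{-(\lambda_q-q\alpha\sigma)t}+e^{-t/4}+e^{-\lambda_qt/q}\big\}.
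\]
The second and fourth terms are at most $e^{-(\lambda_q/q-\alpha\sigma)t}$.

For the bound on $K$, take $x=\xi^\alpha$ and $z=\xi e^{-\sigma t}$, so that
\[
h(x,t)\le\xi^\alpha\big\{\bar v_0^*(\xi e^{-\sigma t})+Ve^{-(\lambda_q-q\alpha\sigma)t}+a_0^2\,\xi^\alpha e^{-t/4}\big\}.
\]
Apply ($F_2$) to $F^*(\cdot,t)$ and $G_\alpha$ with $L=e^{\sigma t}$. The first term of (\ref{point}) contributes at most a constant times the sum of $R(t)$ and the integral in the statement. The second contributes at most $Ce^{-(\lambda_q-q\alpha\sigma)t}$, and $1/L=e^{-\sigma t}$. Finally, (\ref{im}) gives $F(\cdot,t)-F^*(\cdot,t)=e^{-t}(F_0-F_0^*)$, so passing from $F^*$ to $F$ costs at most $e^{-t}$.

Lastly, let $v_0^*(\xi)=O(|\xi|^\delta)$ and put $m:=1+\delta/\alpha\le2$. By (\ref{init}), condition (\ref{adm}) holds for $h(x,t)=\rho\,x^me^{-\lambda_mt}$ with $\rho$ large enough. Then (\ref{point}), with $m$ in the place of $q$, gives the bound on $\chi_{\alpha+\delta}$. With the given $q$, the same application of ($F_2$) gives the bound on $K$.
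\end{proof}

\end{document}
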